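\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Prob}{\operatorname{Prob}}

\begin{document}
\title{Size-independent lower bounds on conductance fluctuations
between the metallic and insulating regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive rigorous bounds on the conductance fluctuations of
mesoscopic systems with orthogonal, unitary or symplectic symmetry.
Any two scatterers joined with a random phase are shown to fluctuate
at least as strongly as a single-channel Fabry-P\'erot resonator with
the same mean conductance and round-trip reflectance. This bound is
sharp and does not involve the dimension, size or channel number.
We also bound the concentration of the conductance in the Anderson
model with box disorder, for wires, quantum dots and two-dimensional
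squares. As long as the probability of total reflection stays away
from zero, the conductance cannot self-average to a nonzero value,
and its limiting distributions have no atom at positive conductance.
We prove this condition for quantum dots. At a metal-insulator
transition it remains a scaling hypothesis.
\end{abstract}
\maketitle

The conductance of a phase-coherent metal varies from sample to
sample by about $e^2/h$, however large the sample is.\cite{ucf} This
universal conductance fluctuation (UCF) is known in the orthogonal,
unitary and symplectic classes ($\beta=1,2,4$) from an expansion in
the inverse conductance, which fails near localization. Exact results
beyond that expansion concern mainly wires with ideal channel
mixing.\cite{beenakker} They include the mean and variance of thick
wires at all lengths\cite{mmz} and the solution of the DMPK equation
for $\beta=2$,\cite{br} from which the metallic UCF has recently been
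derived rigorously.\cite{ww} At a mobility edge, scaling arguments
predict a broad, size-independent distribution,\cite{shapiro} and
simulations find one.\cite{numerics} Qiao, Xing and Wang\cite{qxw}
simulated tight-binding samples with box disorder and reported a second
plateau of the fluctuation for $\beta=2,4$ when the conductance is
about $e^2/h$. Its height is $0.55$--$0.58\,e^2/h$ in wires and quantum
dots (QD), and $0.66$--$0.68\,e^2/h$ in two dimensions (2D), where they
linked it to the metal-insulator transition. On the mathematical side,
lower bounds have been proved for the fluctuations of logarithms of
Green's functions on strips and for band matrices, with constants that
depend on the width.\cite{bgv,band} We know of no size-independent
bound for the conductance of a microscopic model in the crossover
regime of these three classes. What forces the fluctuation to survive
there when the sample grows? Does the mechanism need channel mixing,
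or a particular symmetry? How small can the fluctuation be?

Our answers are the following.
(1). For two arbitrary scatterers joined with a random phase, every
convex function of the conductance has an average at least as large as
in a single-channel resonator, Eq.~(\ref{convex}). This gives explicit
bounds on the variance and all higher moments of random-phase networks
in any dimension, Eqs.~(\ref{variance}) and (\ref{moments}).
(2). The probability that the conductance lies in a short interval
obeys a size-independent bound, both in networks,
Eq.~(\ref{netball}), and in the tight-binding model of
Ref.~\onlinecite{qxw}, Eq.~(\ref{main}).
(3). Under one condition on the reflection matrices,
Eq.~(\ref{cond}), every limiting conductance distribution is continuous
on $(0,\infty)$, and the variance stays positive if the mean does.
(4). For QD with leads of fixed width this condition always holds.
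We do not prove it at a 2D critical point, and we do not derive the
plateau heights. The mechanism is that the conductance times the
determinant of the scattering matrix is an analytic function, which can
be evaluated for an absorbing sample.

We consider two leads with $N_L$ and $N_R$ channels and write
\begin{equation}
S=\begin{pmatrix} r&t'\\ t&r'\end{pmatrix},\qquad
g=\tr t^\dagger t=\sum_iT_i ,
\end{equation}
with square blocks $r,r'$. The conductance is $g\,e^2/h$, times the
degeneracy if degenerate eigenvalues $T_i$ are counted once. Brackets
$\langle\cdots\rangle$ denote the disorder average. For any matrix $S$,
unitary or not, define polynomials $F_k$ and $Q_m$ in its entries by
\begin{equation}
\det\begin{pmatrix} r&ut'\\ t&r'\end{pmatrix}=\sum_{k\ge0}F_ku^k,
\quad Q_m=\sum_{k\ge0}(k-m)F_k .
\label{defF}
\end{equation}
Here $F_0=\det r\det r'$, and $F_k$ has degree $k$ in $t'$. If
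$\Pi_{L,R}$ project on the leads, the matrix in Eq.~(\ref{defF}) is
$S-(1-u)\Pi_LS\Pi_R$. For unitary $S$ we factor out $S$ and find
\begin{equation}
\sum_kF_ku^k=\det S\,\prod_i(1-T_i+uT_i).
\label{fcs}
\end{equation}
The product is the generating function of the transmitted
charge.\cite{ll} Its value and derivative at $u=1$ give
\begin{equation}
Q_m=(g-m)\det S\qquad(S\ \text{unitary}).
\label{key}
\end{equation}
We shall combine this with three standard facts.\cite{garnett} Let $f$
be bounded and analytic in a disk or half-plane, and let $\omega$ be the
Poisson measure on the boundary seen from a point $z$. Then
$f(z)=\int f\,d\omega$, and
\begin{equation}
|f(z)|^2\le\int|f|^2d\omega,\qquad
\ln|f(z)|\le\int\ln|f|\,d\omega .
\label{jensen}
\end{equation}

We begin with two scatterers $S_1$ (left) and $S_2$ (right), connected
by any number of channels. Each passage between them multiplies the
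wave by $w=e^{i\phi}$, and a bar denotes the uniform average over
$\phi$. Let
\begin{equation}
R=e^{-\Theta}=\prod_i\bigl(1-T_i^{(1)}\bigr)\prod_j\bigl(1-T_j^{(2)}\bigr),
\end{equation}
where $T^{(1)},T^{(2)}$ are the transmission eigenvalues of the two
parts and $g_1,g_2$ their sums. Thus $R$ is the probability that every
incident electron, from either lead, is reflected before reaching the
junction. If $R=1$ then $g=0$. For $R<1$ and every convex function $f$
we claim
\begin{equation}
\overline{f(g)}\ \ge\ \int_0^{2\pi}\frac{d\vartheta}{2\pi}\,
f\!\left(\frac{\bar g\,(1-R)}{1+R-2\sqrt R\cos\vartheta}\right).
\label{convex}
\end{equation}
The argument of $f$ is the Airy function of a Fabry-P\'erot resonator.
It is the exact conductance for a single channel,\cite{ataf} so the
bound is attained.

To prove Eq.~(\ref{convex}), sum the multiple reflections:
\begin{align}
t(w)&=w\,t_2(1-w^2r_1'r_2)^{-1}t_1,\nonumber\\
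r(w)&=r_1+w^2t_1'r_2(1-w^2r_1'r_2)^{-1}t_1,
\end{align}
with mirror formulas for $t',r'$. The matrix $S(w)$ is rational,
analytic for $|w|<1$ and unitary on the circle, hence bounded in the
disk. At $w=0$ the transmission blocks vanish. Put $B=\det S$ and
$b=B(0)=\det r_1\det r_2'$, so that $|b|^2=R$. Since $Q_0$ is analytic,
equals $gB$ on the circle and vanishes at $w=0$,
\begin{equation}
\overline{B^k}=b^k,\qquad
\overline{gB^k}=\overline{Q_0B^{k-1}}=0\qquad(k\ge1).
\end{equation}
Write $B=e^{i\theta}$. The first relation is the familiar one behind
the Poisson kernel of scattering theory.\cite{mps} It says that
$\theta$ has density $p_b(\theta)=(1-R)/|e^{i\theta}-b|^2$ with respect
to $d\theta/2\pi$. The second, with its complex conjugate, says that
$\theta$ is \emph{uniform} when each $\phi$ is weighted by the
conductance. The mean of $g$ at given $\theta$ is therefore exactly
$\bar g/p_b(\theta)$. By convexity,
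$\overline{f(g)}\ge\int f(\bar g/p_b)\,p_b\,d\theta/2\pi$. The
substitution $e^{i\theta}=(e^{i\vartheta}+b)/(1+b^*e^{i\vartheta})$
gives $p_b\,d\theta=d\vartheta$ and
$1/p_b=(1-R)/|1+b^*e^{i\vartheta}|^2$. After a shift of $\vartheta$
this is Eq.~(\ref{convex}).

No symmetry was assumed. For $\beta=4$ with even $N_L,N_R$ the result
also holds with each Kramers pair counted once in $g$ and $R$, and it is
then attained by a single pair. Indeed $S$ can be chosen antisymmetric.
Replace the determinant in Eq.~(\ref{defF}) by the Pfaffian of the
matrix with off-diagonal blocks $\sqrt u\,t'$ and $\sqrt u\,t$. This is
a polynomial in $u$ whose square is the former determinant. Hence
Eq.~(\ref{fcs}) holds with $\operatorname{Pf}S$ and the distinct $T_i$,
the sign being fixed at $u=1$. The rest of the proof is unchanged.

Now take a network whose links carry independent uniform
phases.\cite{networks} Its dimension, shape and node matrices are
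arbitrary. Choose a set of links that separates the two leads. Adding
the same $\phi$ to all of them leaves the ensemble invariant, so
Eq.~(\ref{convex}) may be averaged over the two halves. For $f(g)=g^2$
it reads $\overline{g^2}\ge\bar g^2(1+R)/(1-R)$. The Cauchy-Schwarz
inequality then gives
\begin{equation}
\frac{\var g}{\langle g\rangle^2}\ \ge\
\Bigl\langle\frac{1-R}{1+R}\Bigr\rangle^{-1}-1\ \ge\
\frac{\langle R\rangle}{1-\langle R\rangle}.
\label{variance}
\end{equation}
For independent halves with $\langle g_1\rangle,\langle g_2\rangle\le1$
we have
$\langle R\rangle\ge(1-\langle g_1\rangle)(1-\langle g_2\rangle)$.
For example, if each half has mean conductance at most $1/2$, the whole
network has $\mathrm{rms}(g)\ge\langle g\rangle/\sqrt3$, for every size
and every $\beta$.

The same function shows that $g$ cannot accumulate at any value $m>0$.
Applying the first inequality of Eq.~(\ref{jensen}) to the entries of
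$r$ gives $\bar g\le g_1\le\Theta$. Applying the second to $Q_m$, with
$Q_m(0)=-mb$, gives $\overline{\ln(|g-m|/m)}\ge-\Theta/2$. Let $\alpha$
be the fraction of phases for which $|g-m|\le\delta$, where
$\delta<m$. On the other phases we use $\ln(|g-m|/m)\le g/m$. Thus
$-\Theta/2\le-\alpha\ln(m/\delta)+\Theta/m$, and for every $\Theta_0$
\begin{equation}
\Prob(|g-m|\le\delta)\le\Prob(\Theta>\Theta_0)
+\frac{(\frac12+\frac1m)\Theta_0}{\ln(m/\delta)} .
\label{netball}
\end{equation}

We turn to the tight-binding model, which has no random phase to
exploit. The sample is a finite subset of $\mathbb Z^d$, and $H$ has
nearest-neighbor hopping matrices of norm at most $J$. Magnetic flux and
spin-orbit coupling are allowed. The site energies $\epsilon_x$ are
independent and uniform in $[-W/2,W/2]$. We single out a central slab of
$\ell\ge2$ layers, with at most $A$ sites per layer and $n\le A\ell$
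sites in all. The leads are attached on opposite sides, outside the
slab, through a coupling matrix $V$. The Hermitian part of their
self-energies is included in $H$. Let $D$ be the diagonal matrix with
entries $v_x=W/2-|\epsilon_x|$ in the slab and zero elsewhere, and set
\begin{align}
M(\lambda)&=E-H-\lambda D+\tfrac i2VV^\dagger,\nonumber\\
S(\lambda)&=1-iV^\dagger M(\lambda)^{-1}V .
\end{align}
The physical sample is $\lambda=0$. Almost surely $M(0)$ is invertible,
since its determinant is a nonzero polynomial in the $\epsilon_x$. A
null vector of $M(\lambda)$ with $\operatorname{Im}\lambda<0$ would be
annihilated by $D$ and $V^\dagger$, and so by $M(0)$. Hence $S(\lambda)$
is rational, unitary on the real axis, and analytic and contractive
below it. At $\lambda=-i\gamma$ the slab acts as a reservoir, and in
analogy with the junction we define
\begin{equation}
\Theta=-\ln|\det r\,\det r'|^2\quad\text{at}\quad
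\lambda=-i\gamma,\quad \gamma=\frac{KJ}{jW},
\label{theta}
\end{equation}
where $j=\lfloor\ell/2\rfloor$ and $K>0$.

Our estimate for this model is as follows. Fix $m_0,\Theta_0>0$ and put
\begin{equation}
\kappa=\frac{m_0e^{-\Theta_0/2}}{2(1+m_0)},\quad
K=192\,d^3\ln\frac1\kappa,\quad \zeta=\frac{J^2A}{W^2\ell}.
\end{equation}
Suppose that $\ell$ is large enough for $\gamma<1$ and $K\le4dj$. Then,
for all $m\ge m_0$ and $0<\delta<m_0$,
\begin{align}
\Prob(|g-m|\le\delta)\le{}&\Prob(\Theta>\Theta_0)+A\,2^{-j}\nonumber\\
&+\bigl(\pi+3K\sqrt\zeta\bigr)\sqrt{\alpha_0},
\label{main}
\end{align}
where
\begin{equation}
\alpha_0=\frac{\ln2+(\frac12+\frac1{m_0})\Theta_0}{\ln(m_0/\delta)} .
\end{equation}
The parameter $\zeta$ has the form of a Drude conductance. It is bounded
for 2D squares and 2D dots at fixed $W$, and for wires of length at
least of order $AJ^2/W^2$, the weak-disorder scale of the crossover. The
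proof has four steps.

(i). We first show that, with probability at least $1-A2^{-j}$, the
absorbing slab is opaque in the sense that
\begin{equation}
t^\dagger t\le\kappa(1-r^\dagger r),\qquad
t'^\dagger t'\le\kappa(1-r'^\dagger r')
\label{opaque}
\end{equation}
at $\lambda=-i\gamma$. This is an estimate of Combes-Thomas
type,\cite{ct} arranged so that the channel number does not appear. Give
each bond of the slab the weight $c_{xy}=\min(v_x,v_y)$, whose density
is at most $4/W$. A self-avoiding path from the first layer to the last
has at least $2j$ sites. Its first $2j$ sites can be chosen in at most
$A(2d)^{2j}$ ways, and they form $j$ bonds with independent weights. For
$s=jW/(96d^2)$, these weights sum to less than $s$ with probability at
most $(4s/W)^j/j!\le(8d^2)^{-j}$. So, except with probability
$A2^{-j}$, every crossing path has weight at least $s$.

Assume this, and let $\rho_x$ be the least weight of a path in the slab
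from $x$ to the first layer. Put $\mu=\gamma/(2dJ)$, so that
$e^{-\mu s}=\kappa$ and $\mu c_{xy}\le1$. Let
$\chi_x=\exp[\mu\min(\rho_x,s)]$ in the slab, $\chi=\chi_L=1$ to its
left, and $\chi=\chi_R=1/\kappa$ to its right. Then $\chi$ changes only
across bonds inside the slab, where
$|\chi_x-\chi_y|\le2\mu c_{xy}\min(\chi_x,\chi_y)$. For incoming
amplitudes $a$ let $\psi=M^{-1}Va$ and $a'=Sa$. They satisfy
$V^\dagger\psi=i(a'-a)$ and $(E-H+i\gamma D)\psi=V(a+a')/2$. Multiplying
the last equation by $\psi^\dagger\chi$ and taking the imaginary part,
\begin{align}
&\sum_{\nu=L,R}\chi_\nu\bigl(\|a_\nu\|^2-\|a'_\nu\|^2\bigr)
=2\gamma\,\psi^\dagger\chi D\psi\nonumber\\
&\qquad-2\sum_{\text{bonds}}(\chi_x-\chi_y)
\operatorname{Im}\psi_x^\dagger H_{xy}\psi_y .
\label{flux}
\end{align}
Each bond contributes to the last term at most
$2\mu J(\chi_xv_x|\psi_x|^2+\chi_yv_y|\psi_y|^2)$ in modulus. The total
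is at most
$4d\mu J\,\psi^\dagger\chi D\psi=2\gamma\,\psi^\dagger\chi D\psi$, so
Eq.~(\ref{flux}) is nonnegative. Taking $a_R=0$ gives the first
inequality in Eq.~(\ref{opaque}). The second follows on the same event
by exchanging left and right.

(ii). Call a sample \emph{good} if Eq.~(\ref{opaque}) holds and
$\Theta\le\Theta_0$. For a good sample we bound $Q_m(-i\gamma)$ from
below. With $X=tr^{-1}$ and $Y=t'r'^{-1}$, the determinant in
Eq.~(\ref{defF}) is $F_0\det(1-uXY)$. Therefore
\begin{equation}
|F_k|\le|F_0|\sqrt{e_k(X^\dagger X)\,e_k(Y^\dagger Y)},
\end{equation}
where $e_k$ is the $k$th elementary symmetric function of the
eigenvalues. This is the Cauchy-Schwarz inequality for the trace of the
product of the $k$th exterior powers of $X$ and $Y$. By
Eq.~(\ref{opaque}), $X^\dagger X\le\kappa[(rr^\dagger)^{-1}-1]$. Since
$e_k$ is monotone on positive matrices,
$\sum_k\kappa^{-k}e_k(X^\dagger X)\le|\det r|^{-2}$, and likewise for
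$Y$ and $r'$. A second use of Cauchy-Schwarz gives
$\sum_k\kappa^{-k}|F_k|\le1$. As $\kappa\le1/2$, we have
$|k-m|\kappa^k\le(1+m)\kappa$ for all $k\ge1$. Hence
\begin{equation}
|Q_m(-i\gamma)|\ge m\,e^{-\Theta/2}-(1+m)\kappa
\ge\frac m2\,e^{-\Theta_0/2}.
\label{lowerQ}
\end{equation}

(iii). Next we pass to real $\lambda$. The Poisson measure seen from
$-i\gamma$ is $d\omega=\gamma\,d\lambda/[\pi(\lambda^2+\gamma^2)]$.
Equation~(\ref{jensen}), applied to the entries of $r$, gives
\begin{equation}
\int g(\lambda)\,d\omega\le
\tr(1-r^\dagger r)\big|_{\lambda=-i\gamma}\le\Theta .
\label{tight}
\end{equation}
Applied to $Q_m$, together with Eqs.~(\ref{key}) and (\ref{lowerQ}), it
gives $\int\ln(|g-m|/m)\,d\omega\ge-\ln2-\Theta_0/2$. Splitting this
integral as in the derivation of Eq.~(\ref{netball}), we find for every
good sample
\begin{equation}
\omega\{\lambda:\ |g(\lambda)-m|\le\delta\}\le\alpha_0 .
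\label{smallset}
\end{equation}

(iv). Finally we show that a small real $\lambda$ hardly changes the
ensemble. Such perturbations are a known route to fluctuation
bounds.\cite{chatterjee,band} For $|\lambda|<1$ the map
$\epsilon\mapsto\epsilon+\lambda(W/2-|\epsilon|)$ sends $[-W/2,W/2]$
onto itself, with slopes $1\pm\lambda$ on the two halves. This is the
reason for our choice of $D$. The old and new densities $p,p'$ of one
site have overlap
\begin{equation}
I=\int\sqrt{pp'}\,d\epsilon
=\tfrac12\bigl(\sqrt{1+\lambda}+\sqrt{1-\lambda}\bigr),
\end{equation}
so $I^2\ge1-\lambda^2/2$. The total variation distance between the two
product measures is at most $\sqrt{1-I^{2n}}\le|\lambda|\sqrt n$. Thus
\begin{align}
\Prob(|g(0)-m|\le\delta)\le{}&\Prob(|g(\lambda)-m|\le\delta)\nonumber\\
&+|\lambda|\sqrt n .
\label{shift}
\end{align}
We may assume $\alpha_0\le1$, since otherwise Eq.~(\ref{main}) is
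trivial. Average Eq.~(\ref{shift}) uniformly over
$|\lambda|\le\gamma\sqrt{\alpha_0}$. On this interval
$d\omega/d\lambda\ge1/(2\pi\gamma)$, so by Eq.~(\ref{smallset}) the good
samples contribute at most $\pi\sqrt{\alpha_0}$. The others have
probability at most $\Prob(\Theta>\Theta_0)+A2^{-j}$. The last term is
at most $\gamma\sqrt{n\alpha_0}$, and $\gamma\sqrt n\le3K\sqrt\zeta$
because $j\ge\ell/3$. This proves Eq.~(\ref{main}).

We can now let the size $L$ grow. Consider a sequence of networks, or of
tight-binding samples in a fixed dimension with $\ell\to\infty$ and with
$\zeta$ and $W/J$ bounded. Suppose that for each $\eta>0$ there is a
$\Theta_0$ with
\begin{equation}
\limsup_{L\to\infty}\Prob(\Theta>\Theta_0)\le\eta .
\label{cond}
\end{equation}
In the tight-binding case the same $\Theta_0$ must serve for every fixed
$K$ in Eq.~(\ref{theta}). Three conclusions follow.

(a). The distributions of $g$ are tight, so limiting distributions exist
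along subsequences. For networks this follows from $\bar g\le\Theta$ and
Markov's inequality. For the tight-binding model Eq.~(\ref{tight}) gives
$\omega\{g>y\}\le\Theta_0/y$ when $\Theta\le\Theta_0$, and step (iv)
applies with $\Theta_0/y$ in place of $\alpha_0$.

(b). No limiting distribution has an atom in $(0,\infty)$. To see this,
let $L\to\infty$, then $\delta\to0$, then $\eta\to0$ in
Eq.~(\ref{netball}) or (\ref{main}).

(c). If $\langle g\rangle\ge m_0>0$ along the sequence, then
$\liminf\var g>0$. Both estimates are uniform in $m\ge m_0$, so we may
take $m=\langle g\rangle$ and $\eta=1/4$. For a small fixed $\delta$ the
right-hand side is eventually at most $1/2$, and then
$\var g\ge\delta^2/2$.

For QD the condition (\ref{cond}) can be proved. Take an $L\times L$ dot
at fixed $W$ and $E$, with its middle third as the slab. Let each lead
be fixed and touch at most $n_c$ disordered sites. Freeze all site
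energies except those of the left contact. In each of the latter,
$-\ln|\det r|^2$ is nonnegative, and $\det r$ is analytic in the lower
half-plane. The box density is at most $C_0=\pi(y^2+W^2/4)/(yW)$ times
the Cauchy density of width $y$. Using Eq.~(\ref{jensen}) in each
variable, the average of $-\ln|\det r|^2$ is at most $C_0^{n_c}$ times
its value when all these energies equal $-iy$. There
$\operatorname{Im}M\ge y\Pi$, where $\Pi$ projects on the contact. Hence
$\|\Pi M^{-1}\Pi\|\le1/y$ and $\|r-1\|\le\|V\|^2/y$. The choice
$y=2\|V\|^2$ gives $|\det r|\ge2^{-N_L}$. Treating the right lead in the
same way,
\begin{equation}
\langle\Theta\rangle\le C_0^{n_c}(N_L+N_R)\ln4
\end{equation}
for all $L$ and $K$. Markov's inequality yields Eq.~(\ref{cond}). So
(a)--(c) hold for dots without further assumption, at every disorder
strength and in all three classes.

For 2D samples with wide leads, Eq.~(\ref{cond}) describes the regime in
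which neither end of the sample is a good metal. In a network it is
equivalent to two requirements: the conductances of the halves stay
bounded in probability, and their largest transmission eigenvalue
$T_{\max}$ does not accumulate at 1. This follows from
$-\ln(1-T_{\max})\le\Theta\le(g_1+g_2)/(1-T_{\max})$ and
$g_1+g_2\le\Theta$. Both are expected at a scale-invariant critical
point. Under this hypothesis, any critical point with nonvanishing mean
conductance has a fluctuation that survives as $L\to\infty$, as observed
in Ref.~\onlinecite{qxw}. The restriction on $T_{\max}$ cannot simply be
dropped. Two decoupled channels, one with a barrier of transmission $T$
in the left half and one with the same barrier in the right half, have
$g=2T$ for all phases.

For networks these statements hold in every dimension. For cubes with
box disorder in $d\ge3$, $\zeta$ diverges and Eq.~(\ref{main}) gives no
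information. With Cauchy disorder of width $\Gamma$ this limitation
disappears. We then define $\Theta$ with all slab energies equal to
$-i\Gamma$. Step (i), with $v_x=1$, $\gamma=\Gamma$, $s=\ell-1$ and
$\mu=\min[1,\Gamma/(2dJ)]$, gives Eq.~(\ref{opaque}) for all large
$\ell$. Step (iii) is applied to each slab energy in turn, and $\omega$
becomes the disorder distribution itself. Step (iv) is not needed, and
$\Prob(|g-m|\le\delta)\le\Prob(\Theta>\Theta_0)+\alpha_0$ for every $d$.

Equation~(\ref{convex}) also controls the higher moments. For integer
$q\ge2$ it gives
\begin{equation}
\overline{g^q}\ \ge\ \frac{\bar g^{\,q}}{(1-R)^{q-1}}
\sum_{k=0}^{q-1}\binom{q-1}{k}^2R^k ,
\end{equation}
with equality for one channel. The sums for the third and fourth moments
are $1+4R+R^2$ and $1+9R+9R^2+R^3$. Keeping the term $k=0$, and using
H\"older's inequality and $1-R\le g_1+g_2$, we obtain for every
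random-phase network
\begin{equation}
\frac{\langle g^q\rangle}{\langle g\rangle^q}\ \ge\
\frac1{(1-\langle R\rangle)^{q-1}}\ \ge\
\frac1{(\langle g_1\rangle+\langle g_2\rangle)^{q-1}} .
\label{moments}
\end{equation}
In the localized regime the relative fluctuations therefore diverge at
least at this rate, whatever the dimension and symmetry.

To conclude, conductance fluctuations in the crossover regime follow
from unitarity and analyticity of the scattering matrix. Among all
random-phase junctions with given $\bar g$ and $R$, the single-channel
resonator fluctuates least. The same mechanism excludes self-averaging,
and any atom at positive conductance, in the Anderson model with box
disorder. This holds without further assumption for dots, and under
Eq.~(\ref{cond}) for wide wires and 2D squares. The bounds do not
distinguish $\beta=1$ from $\beta=2,4$, and the constants in
Eq.~(\ref{main}) are far from optimal. Proving Eq.~(\ref{cond}) at a 2D
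transition and computing the critical variance remain open.

\end{document}
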